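\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\En}{\mathsf E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}

\title[Spectral expansions for the linear relaxation Boltzmann equation]{Spectral expansions and homoclinic corrections for the linear relaxation Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At low temperature $h$, the linear relaxation Boltzmann operator has exponentially small eigenvalues. Normand found their leading term for generic confining Morse potentials. We drop the genericity assumption and expand the prefactors up to an error $o(h^\alpha)$, where $1/\alpha$ is the instability rate at the saddle point. The expansion consists of integer powers of $h$ and of an explicit term of order $h^\alpha$, carried by the Hamiltonian orbits that connect saddle points. This gives an optimal remainder, and shows that the prefactors need not have a classical expansion. The proof rests on a reduction to a self-adjoint operator in the position variable.
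\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Consider particles moving in a potential $V$ on $\R^d$, whose velocities are redrawn at unit rate from the Maxwellian of temperature $h$. Their density, divided by the square root of the equilibrium, solves the linear relaxation (or BGK) equation $h\partial_tf+P_hf=0$ in $L^2(\R^{2d})$, where
\begin{equation}\label{Ph}
P_h=h(X+1-JJ^*),\qquad X=v\cdot\partial_x-\partial_xV\cdot\partial_v .
\end{equation}
Here $J:L^2(\R^d)\to L^2(\R^{2d})$ is the isometry $J\psi=\psi(x)\mu_h(v)$, with $\mu_h=(2\pi h)^{-d/4}\e^{-v^2/4h}$. The same dynamics is used in sampling under the name of randomized Hamiltonian Monte Carlo \cite{BS}. As $h\to0$, its long time behavior is governed by the eigenvalues of $P_h$ closest to $0$.

Robbe \cite{Ro} proved that $P_h$ has one exponentially small eigenvalue per local minimum of $V$. The best description known to us is due to Normand \cite{No}. Under a generic assumption on $V$, he showed that the non-zero ones satisfy
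\begin{equation}\label{normand}
\lambda(\m,h)=h\,\e^{-2S(\m)/h}\big(\varrho(\m)+o(1)\big),
\end{equation}
where $\varrho(\m)$ is given by a double integral. No rate is given for the $o(1)$.

More is known for related operators. The prefactor has a \emph{classical} expansion, that is, a full expansion in integer powers of $h$, for the Witten Laplacian \cite{HKN}, for Fokker--Planck type operators \cite{HHS,BLM} and for the mild relaxation Boltzmann operator \cite{No1}. Non-generic potentials are treated in \cite{Mi,BLM} for differential operators. It is remarked in \cite{No}, without proof, that they could be allowed in \eqref{normand} too. The recent works \cite{De,WZ} concern degenerate diffusions and do not cover \eqref{Ph}.

The purpose of this paper is to determine what follows the leading term in \eqref{normand}, without any generic assumption. Let $-\om^2$ be the negative eigenvalue of the Hessian of $V$ at the relevant saddle point. We show that the expansion is classical below the order $h^{1/\om}$, and we compute a non-local term of exactly that order. Its origin is simple. A particle leaving an $h^{1/2}$-neighborhood of the saddle along a homoclinic orbit comes back after a time close to $|\ln h|/\om$, and it avoids collisions during that time with probability of order $h^{1/\om}$.

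In chemical physics, \eqref{Ph} is called the strong collision model. The effect of collisionless recrossings on reaction rates has long been discussed there \cite{MCB,SW}, and exact rates for a parabolic barrier are derived in \cite{Sh}. We therefore claim no novelty for the leading coefficient below, although we write it more simply than in \cite{No}.

The quasimodes of \cite{No} are superpositions of gaussian cut-offs in phase space. We first eliminate the velocity, using the reversal symmetry already exploited in \cite{HHS,Ro}. This leaves a bounded self-adjoint operator, for which one gaussian cut-off as in \cite{LM,BLM} suffices and can be corrected order by order. The remaining work is to follow the Hamiltonian flow over times of order $|\ln h|$. For this we borrow two tools from dynamical systems: Shilnikov's boundary value problem \cite{Shi}, and the scattering matrix of a saddle-center loop \cite{Le}.

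\subsection{Setting and main results}
Our only standing assumption is the confinement hypothesis of \cite{No}.

\begin{hypo}\label{V}
The function $V\in\mathcal C^\infty(\R^d,\R)$ is Morse, is bounded from below and has $n_0\ge2$ local minima. Its derivatives of order at least two are bounded, and $|\partial_xV|\geq1/C$ outside a compact set.
\end{hypo}

Then $V(x)\geq|x|/C$ for large $x$, and $X$ is skew-adjoint on its maximal domain (see \cite[Section 1.2]{No}). We use the following result.

\begin{thm}[Robbe \cite{Ro}]\label{robbe}
There is $c>0$ such that, for small $h$, the spectrum of $P_h$ in $\{|z|<ch\}$ consists of $n_0$ real, exponentially small eigenvalues $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_{n_0}$, counted with multiplicity.
\end{thm}

Let $\mathcal V_x$ be the Hessian of $V$ at $x$. We order the local minima $\mathtt U^{(0)}=\{\m_1,\dots,\m_{n_0}\}$ so that $V(\m_k)$ is non-decreasing, and we write CC for connected component. A critical point $\s$ of index $1$ is \emph{separating} if the two local components of $\{V<V(\s)\}$ at $\s$ lie in distinct CCs $E_\s^+$ and $E_\s^-$ of that set. Let $\mathtt V^{(1)}$ be the set of these points. For $\s\in\mathtt V^{(1)}$, let $\m_\s^\pm$ be the first minimum lying in $E^\pm_\s$, and let $-\om_\s^2$ be the negative eigenvalue of $\mathcal V_\s$, with $\om_\s>0$. We set
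\[
\alpha_\s=\frac1{\om_\s},\qquad
\kappa(\om)=\int_0^\infty\e^{-t}\ln\cosh(\om t)\,\D t=\om+2\om\sum_{n\geq1}\frac{(-1)^n}{1+2n\om}.
\]
The equilibrium $(\s,0)$ of the vector field $X$ has one-dimensional stable and unstable manifolds. For $\s,\s'\in\mathtt V^{(1)}$, a \emph{connection} $\gamma:\s\to\s'$ is an orbit which is both a branch of the unstable manifold of $(\s,0)$ and a branch of the stable manifold of $(\s',0)$. It is \emph{homoclinic} if $\s=\s'$. At most two connections leave each $\s$.

For $u:\mathtt U^{(0)}\to\R$, put
\[
\delta_\s u=\e^{-V(\s)/2h}\big(u(\m_\s^+)-u(\m_\s^-)\big),\qquad
\mathcal R_h(u)=\sum_{\s\in\mathtt V^{(1)}}h^{\alpha_\s}(\delta_\s u)^2,\qquad
\mathcal N_h(u)=\sum_{\m\in\mathtt U^{(0)}}Z_\m u(\m)^2 .
\]
Here $Z_\m=(2\pi h)^{-d/2}\int_{B_\m}\e^{-V/h}\D x$, where $B_\m$ is a small fixed ball centered at $\m$. By Laplace's method, $\e^{V(\m)/h}Z_\m$ has a classical expansion starting with $(\det\mathcal V_\m)^{-1/2}$. We write $\Lambda_1(\mathcal Q)\leq\dots\leq\Lambda_{n_0}(\mathcal Q)$ for the eigenvalues of a quadratic form $\mathcal Q$ relative to $\mathcal N_h$.

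\begin{thm}\label{main}
Assume Hypothesis \ref{V}. There are real numbers $c_j(\s)$, depending only on the Taylor series of $V$ at $\s$, with
\[
c_0(\s)=\frac{\kappa(\om_\s)}{2\pi|\det\mathcal V_\s|^{1/2}},
\]
such that the following holds. Let $b_\gamma$ be the non-zero numbers defined in \eqref{bgamma}, which are positive for homoclinic $\gamma$, and set
\[
\mathcal E_h(u)=\sum_{\s\in\mathtt V^{(1)}}\ \sum_{0\leq j\leq\alpha_\s}c_j(\s)h^j(\delta_\s u)^2-\sum_{\gamma:\s\to\s'}b_\gamma\,h^{\frac{\alpha_\s+\alpha_{\s'}}2}\,\delta_\s u\,\delta_{\s'}u ,
\]
where the last sum runs over all connections. Then for every $\nu>0$, all small enough $h$ and $1\leq k\leq n_0$,
\begin{equation}\label{sandwich}
h\,\Lambda_k(\mathcal E_h-\nu\mathcal R_h)\leq\lambda_k\leq h\,\Lambda_k(\mathcal E_h+\nu\mathcal R_h).
\end{equation}
In particular $\lambda_k=h\,\Lambda_k(\mathcal E_h)\big(1+o(h^{\alpha_*})\big)$, with $\alpha_*=\min_\s\alpha_\s$.
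\end{thm}

In the generic setting of \cite{No}, this becomes the following refinement of \eqref{normand}. The maps $S$ and $\mathbf j$ are recalled in Section \ref{seclabel}.

\begin{cor}\label{generic}
Assume Hypotheses \ref{V} and \ref{gen}. For $\m\neq\m_1$, let $\alpha(\m)=\min\{\alpha_\s\,;\,\s\in\mathbf j(\m'),\ S(\m')=S(\m)\}$. The non-zero small eigenvalues can be indexed by the minima $\m\neq\m_1$ so that
\[
\lambda(\m,h)=h\,\e^{-\frac{2S(\m)}h}\Big(\sum_{0\le j<\alpha(\m)}\varrho_j(\m)h^j+O(h^{\alpha(\m)})\Big),\qquad
\varrho_0(\m)=\sum_{\s\in\mathbf j(\m)}\frac{\kappa(\om_\s)}{2\pi}\Big(\frac{\det\mathcal V_\m}{|\det\mathcal V_\s|}\Big)^{1/2}.
\]
Suppose moreover that $\mathbf j(\m)=\{\s\}$ and that $S(\m')\ne S(\m)$ for all $\m'\neq\m$. Then
\[
\lambda(\m,h)=h\,\e^{-\frac{2S(\m)}h}\Big(\sum_{0\le j\leq\alpha_\s}\varrho_j(\m)h^j-b(\m)h^{\alpha_\s}+o(h^{\alpha_\s})\Big),\qquad b(\m)=(\det\mathcal V_\m)^{1/2}\sum_{\gamma:\s\to\s}b_\gamma .
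\]
Hence, if $\s$ has a homoclinic orbit and $\alpha_\s$ is not an integer, the remainder $O(h^{\alpha(\m)})$ is optimal and the prefactor has no classical expansion.
\end{cor}

Homoclinic orbits occur in every dimension, for instance when $V=V_1(x_1)+\frac12\sum_{j\ge2}x_j^2$ with $V_1$ a double well. In dimension one, their contribution has a closed form.

\begin{cor}\label{dim1}
Assume Hypothesis \ref{V} with $d=1$ and $n_0=2$. Let $\s$ be the local maximum, $\om=\om_\s$ and $\alpha=1/\om$. Let $x_\pm(t)$ be the solutions of $\ddot x=-V'(x)$ starting at rest from the two points of $\{V=V(\s)\}\setminus\{\s\}$, and let $a_\pm=\sqrt2\,\om\lim_{t\to+\infty}\e^{\om t}|x_\pm(t)-\s|$. Then
\[
\lambda_2=h\,\e^{-\frac{V(\s)}h}\Big(\frac1{Z_{\m_1}}+\frac1{Z_{\m_2}}\Big)\Big(\sum_{0\le j\leq\alpha}c_j(\s)h^j-\frac{C_\alpha}{2\pi}\big(a_+^{-2\alpha}+a_-^{-2\alpha}\big)h^\alpha+o(h^\alpha)\Big),
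\]
where
\[
C_\alpha=\frac{4^\alpha\,\Gamma(1+\alpha/2)^2\,\Gamma(\alpha+1/2)}{\sqrt\pi\,\Gamma(\alpha+1)}.
\]
\end{cor}

For example, suppose that $V=(x^2-1)^2$ on $[-2,2]$, a case excluded by Hypothesis \ref{gen}. Then $\om=2$, $x_\pm=\pm\sqrt2/\cosh(2t)$ and $a_\pm=8$, so
\[
\lambda_2=\frac{\sqrt2}\pi\,h\,\e^{-1/h}\Big(\frac{\pi+2\ln(1+\sqrt2)}{\sqrt2}-2-\frac{\Gamma(1/4)^2}{8\pi}\sqrt h+o(\sqrt h)\Big).
\]
We do not determine the terms of higher order than those in $\mathcal E_h$, even when there is no connection.

\section{Preliminaries}

The letters $c,C$ denote positive constants independent of $h$, which may change from line to line. We put $\ep=\sqrt h$ and $\langle t\rangle=(1+|t|^2)^{1/2}$, and $\Phi$ is the distribution function of the standard normal law. The flow $\phi_t$ of $X$ preserves the Lebesgue measure and the energy $H=V+v^2/2$. We set
\[
U_tf=f\circ\phi_t,\qquad R=(1-X)^{-1}=\int_0^\infty\e^{-t}U_t\,\D t .
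\]

\subsection{A self-adjoint reduction}
For $0<a\leq1$, define bounded non-negative operators on $L^2(\R^d)$ by
\[
D_a=J^*\frac{-X^2}{a^2-X^2}J,\qquad D=D_1 .
\]
The reflection $v\mapsto-v$ fixes every $J\psi$ and conjugates $X$ to $-X$. Hence
\begin{equation}\label{schur}
J^*(a\pm X)^{-1}J=aJ^*(a^2-X^2)^{-1}J=a^{-1}(1-D_a).
\end{equation}
Since $1-R=-RX$ and $R+R^*=2R^*R$, every real $\psi$ with $F=XJ\psi\in L^2$ satisfies
\begin{equation}\label{DF}
D\psi=-J^*RF,\qquad\langle D\psi,\psi\rangle=\|RF\|^2=\langle RF,F\rangle .
\end{equation}
Let $\tilde\lambda_k$ be the $k$-th min-max value of $D$. The next lemma is proved in Appendix \ref{appgap}.

\begin{lem}\label{gap}
One has $\tilde\lambda_{n_0}=O(\e^{-c/h})$ and $\tilde\lambda_{n_0+1}\geq c$.
\end{lem}

\begin{prop}\label{reduc}
For $k\leq n_0$, one has $\lambda_k=h\tilde\lambda_k\big(1+O(\e^{-c/h})\big)$.
\end{prop}

\begin{proof}
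Let $z\in[0,1)$ and $a=1-z$. If $D_a\psi=z\psi$, then $f=(a+X)^{-1}J\psi$ satisfies $J^*f=\psi$ by \eqref{schur}, and therefore $P_hf=hzf$. Thus $\dim\ker(P_h-hz)\geq\dim\ker(D_{1-z}-z)$.

The $k$-th min-max value $\tilde\lambda_k(z)$ of $D_{1-z}$ is continuous in $z$. As $D\leq D_a\leq a^{-2}D$, it lies between $\tilde\lambda_k$ and $(1-z)^{-2}\tilde\lambda_k$. For $k\leq n_0$, the intermediate value theorem gives $z_k\in[\tilde\lambda_k,2\tilde\lambda_k]$ with $\tilde\lambda_k(z_k)=z_k$, and then $z_k=\tilde\lambda_k(1+O(\e^{-c/h}))$.

Since $\tilde\lambda_{n_0+1}(z)\geq c$, a value $z$ occurring $n$ times among the $z_k$ is an eigenvalue of $D_{1-z}$ of multiplicity at least $n$. By Theorem \ref{robbe}, $hz_1,\dots,hz_{n_0}$ is thus the full list of small eigenvalues of $P_h$. Sorting it preserves the estimate.
\end{proof}

\subsection{Labeling of the minima}\label{seclabel}
We use the labeling of \cite{HKN,HHS}. For $\sigma\in\R$, let $\mathtt V_\sigma=\mathtt V^{(1)}\cap\{V=\sigma\}$. By the Morse lemma, $\{V<\sigma\}$ has a single local component at each point of $\{V=\sigma\}$, except at minima (none) and at critical points of index $1$ (two). This has two standard consequences.
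\begin{itemize}
\item[(T1)] If $E$ is a CC of $\{V<\sigma\}$, then $\overline E\setminus\mathtt V_\sigma$ is open in $\{V\leq\sigma\}$.
\item[(T2)] Two CCs of $\{V<\sigma\}$ lying in the same CC of $\{V\leq\sigma\}$ are joined by a chain of CCs in which consecutive terms form a pair $\{E^+_\s,E_\s^-\}$ with $\s\in\mathtt V_\sigma$.
\end{itemize}

For $k\geq2$, let $\sigma_k$ be the least $\sigma$ such that $\m_k$ lies in the same CC of $\{V\leq\sigma\}$ as some $\m_j$ with $j<k$. Let $E_k$ be the CC of $\{V<\sigma_k\}$ containing $\m_k$, and set
\[
\mathbf j(\m_k)=\partial E_k\cap\mathtt V^{(1)},\qquad S(\m_k)=\tfrac12\big(\sigma_k-V(\m_k)\big).
\]
We also put $\sigma_1=S(\m_1)=+\infty$ and $E_1=\R^d$. Each $\m_k$ is the first minimum in $E_k$. So every $u:\mathtt U^{(0)}\to\R$ has a unique decomposition $u=\sum_ku_k\1_{E_k}$, in which $u_k$ is a fixed linear combination of $u(\m_1),\dots,u(\m_k)$.

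\begin{lem}\label{graph}
One has $\delta_\s\1_{E_k}=\pm\e^{-\sigma_k/2h}$ if $E_k=E_\s^\pm$, and $\delta_\s\1_{E_k}=0$ otherwise. Moreover
\begin{equation}\label{coerc}
\sum_k\e^{-V(\m_k)/h}u_k^2\leq C\mathcal N_h(u),\qquad\sum_{k\geq2}\e^{-\sigma_k/h}u_k^2\leq C\sum_\s(\delta_\s u)^2 .
\end{equation}
\end{lem}

\begin{proof}
The first claim is clear if $V(\s)=\sigma_k$. If $V(\s)<\sigma_k$, the points $\m_\s^\pm$ lie in the same CC of $\{V<\sigma_k\}$. If $V(\s)>\sigma_k$, neither lies in $E_k$, because a CC of $\{V<V(\s)\}$ meeting $E_k$ contains some $\m_j$ with $j<k$.

The first inequality in \eqref{coerc} follows from the triangular dependence of the $u_k$ on $u$. For the second, fix a level $\sigma$. Give the value $u_k$ to $E_k$ whenever $\sigma_k=\sigma$, and the value $0$ to the other CCs of $\{V<\sigma\}$. For $\s\in\mathtt V_\sigma$, the values of $E_\s^+$ and $E^-_\s$ differ by $\e^{\sigma/2h}\delta_\s u$. By (T2), each such $E_k$ is joined by a chain to the CC containing the first minimum of the surrounding CC of $\{V\leq\sigma\}$. That CC has value $0$, so summing along the chain bounds $u_k$.
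\end{proof}

The generic assumption of \cite{No} is the following. We use it only for Corollary \ref{generic}.

\begin{hypo}\label{gen}
For every $k$, the minimum of $V$ on $E_k$ is attained only at $\m_k$. The sets $\mathbf j(\m_k)$, $k\ge2$, are pairwise disjoint.
\end{hypo}

\subsection{The Hamiltonian flow and its connections}\label{secflow}
Fix $\s\in\mathtt V^{(1)}$ and write $\om=\om_1=\om_\s$, $\alpha=\alpha_\s$. Take orthonormal coordinates centered at $\s$, with the $x_1$-axis pointing into $E_\s^+$, in which the quadratic part of $V$ is $V_2=\frac12(-\om^2x_1^2+\sum_{j\geq2}\om_j^2x_j^2)$ with $\om_j>0$. For $p=(x,v)$, set
\[
\xi=\frac{\om x_1+v_1}{\sqrt2},\quad\eta=\frac{\om x_1-v_1}{\sqrt2},\quad z=(\om_jx_j,v_j)_{j\geq2},\quad|p|^2=\xi^2+\eta^2+|z|^2 .
\]
The variable $z$ is absent if $d=1$. We have $\D\xi\,\D\eta\,\D z=|\det\mathcal V_\s|^{1/2}\D x\,\D v$ and, on all of $\R^{2d}$,
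\[
H=V(\s)+H_2+O(|p|^3),\quad H_2=-\xi\eta+\tfrac12|z|^2,\qquad X(p)=Ap+O(|p|^2),\quad A=\mathrm{diag}(\om,-\om,\Omega),
\]
where $\Omega$ is skew-symmetric. Let $\mathbb B_\s=\{|p|<r\}$, with $r>0$ small and fixed. In particular these balls are disjoint, both unstable branches leave $\overline{\mathbb B_\s}$, and
\begin{equation}\label{posit}
\om^2x_1^2+V(x)-V(\s)\geq c|x|^2\quad\text{on }\mathbb B_\s .
\end{equation}

\begin{lem}\label{flow}
\emph{(i)} For all $p$ and all $t\in\R$, one has $\min(1,|\phi_tp|)\leq C\e^{\om|t|}|p|$.

\emph{(ii)} If a trajectory $p(\cdot)$ stays in $\mathbb B_\s$ during $[0,t]$ and $t|p(t)|\leq r$, then $\sup_{[0,t]}|p|\leq C(|v(0)|+|p(t)|)$.
\end{lem}

\begin{proof}
(i) In either time direction, $\frac{\D}{\D t}|p|\leq\om|p|+C|p|^2$. So $|p|/(\om+C|p|)$ has logarithmic derivative at most $\om$.

(ii) Reversing time, we assume $t|p(0)|\leq r$ and prove $\sup|p|\leq C(|p(0)|+|v(t)|)$. With $n=|(\eta,z)|$, we have $\dot n\leq C|p|^2$ and $\frac{\D}{\D t}|\xi|\geq\om|\xi|-C|p|^2$. For small $r$, both $|\xi|$ and $|\xi|-2n$ therefore increase in the cone $\{|\xi|\geq2n\}$, which the trajectory cannot leave. Before it enters the cone, $|p|\leq3n$, so $\dot n\leq Cn^2$ and $n\leq2n(0)$. After it enters, $|p|\leq2|\xi(t)|\leq4|\xi(t)-\eta(t)|\leq C|v(t)|$.
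\end{proof}

A parametrized unstable branch satisfies $\gamma(t)=(a\e^{\om t},0,0)+O(\e^{2\om t})$ as $t\to-\infty$, with $a\neq0$. The linearized equation along $\gamma$ is then an integrable perturbation of $\dot Y=AY$ on $(-\infty,0]$, and $A$ is diagonalizable. By Levinson's theorem \cite[Chapter 3]{CL}, such an equation has a fundamental matrix $\mathcal Y(t)=(\mathrm{Id}+o(1))\e^{tA}$ as $t\to-\infty$.

Split the rows of $\mathcal Y(t)^{-1}$ as $(\ell_\xi(t),\ell_\eta(t),\ell(t))$, according to $(\xi,\eta,z)$. The quantities $\det\mathcal Y$ and $\D H(\gamma)\mathcal Y$ are constant in time, and the decaying solution $\dot\gamma$ is a multiple of the first column of $\mathcal Y$. Letting $t\to-\infty$ gives
\begin{equation}\label{lev}
\det\mathcal Y=1,\qquad\mathcal Y^{-1}\dot\gamma=(a\om,0,0),\qquad\D H(\gamma)=-a\,\ell_\eta,\qquad\ell(t)=\e^{-t\Omega}\big(\D z+o(1)\big).
\end{equation}
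Thus $\ell(0)$ induces an isomorphism from $\ker\D H(\gamma(0))/\R\dot\gamma(0)$ onto $\R^{2d-2}$. It sends the initial value of a linearized solution $Y$ to $\lim_{t\to-\infty}\e^{-t\Omega}z(Y(t))$.

Now let $\gamma:\s\to\s'$ be a connection, and mark with a prime the objects attached to $\s'$. Then $\eta'(\gamma(t))\sim a'\e^{-\om't}$ as $t\to+\infty$, and the same construction at $+\infty$ gives a second isomorphism $\ell'(0)$. The \emph{scattering matrix} of $\gamma$ is $M_\gamma=\ell'(0)\ell(0)^{-1}$. For $I\in\R$, let
\begin{equation}\label{beta}
\beta_\alpha(I)=\int_0^\infty\xi^\alpha\,\partial_\xi\Big[\Phi\Big(\frac{\xi-I/\xi}{\sqrt2}\Big)\Big]\D\xi=\alpha\int_0^\infty\xi^{\alpha-1}\,\Phi\Big(\frac{I/\xi-\xi}{\sqrt2}\Big)\D\xi>0 .
\end{equation}
We define
\begin{equation}\label{bgamma}
b_\gamma=\frac{\mathrm{sgn}(aa')\,\om}{(2\pi)^d|\det\mathcal V_\s|^{1/2}|a|^\alpha|a'|^{\alpha'}}\int_{\R\times\R^{2d-2}}\e^{-\En}\,\beta_\alpha\Big(\En-\frac{|z|^2}2\Big)\beta_{\alpha'}\Big(\En-\frac{|M_\gamma z|^2}2\Big)\D\En\,\D z .
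\end{equation}
This number does not depend on the time origin on $\gamma$. Convergence of the integral is checked in the proof of Proposition \ref{corr}.

The $x$-projection of $\gamma$ stays in $\{V\leq V(\s)\}$, and it avoids $\mathtt V_{V(\s)}$, where the particle would be at equilibrium. By (T1), a homoclinic orbit returns on the side from which it left. In that case $aa'>0$, so $b_\gamma>0$.

\section{Quasimodes in the position variable}

\subsection{Action of the resolvent near a saddle point}
Let $\mathcal T^\s_t$ be the set of points whose trajectory stays in $\mathbb B_\s$ during $[0,t]$. We split
\[
R=R_\s^{\rm in}+R_\s^{\rm out},\qquad R^{\rm in}_\s=\int_0^\infty\e^{-t}\1_{\mathcal T_t^\s}U_t\,\D t,\qquad\|R_\s^{\rm in}\|\leq1 .
\]
In this subsection and the next, we work in the variables $q=(y,w)=p/\ep$, through the unitary map $f\mapsto f^\ep=\ep^{-d}f(\cdot/\ep)$. The potential becomes $V_\ep(y)=(V(\ep y)-V(\s))/\ep^2$, and $J$ becomes its version $J_1$ for $h=1$. Write $X_0,R_0,D_{\rm lin}$ for the operators $X,R,D$ associated with $V_2$ and $h=1$. Let
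\[
\mathcal G=\R[q]\,\e^{-|q|^2/4},\qquad\mathcal G_0=\R[y]\,\e^{-\sum_j\om_j^2y_j^2/4}.
\]
Write $w=(w_1,w_\perp)$. The linear flow conserves the energy of each degree of freedom, so
\begin{equation}\label{key}
|w|^2+|\e^{tA}q|^2=\sum_j\om_j^2y_j^2+2|w_\perp|^2+2w_1(t)^2,\qquad w_1(t)=\om y_1\sinh\om t+w_1\cosh\om t .
\end{equation}

\begin{lem}\label{expand}
There are linear maps $\mathcal A_k:\mathcal G\to\mathcal G_0$ and bilinear forms $\mathcal B_k$ on $\mathcal G$, depending only on the Taylor series of $V$ at $\s$, such that for $f,g\in\mathcal G$,
\[
J_1^*R_\s^{\rm in}f\sim\sum_{k\geq0}\ep^k\mathcal A_kf\ \text{ in }L^2,\qquad\langle R^{\rm in}_\s f,g\rangle\sim\sum_{k\geq0}\ep^k\mathcal B_k(f,g).
\]
One has $\mathcal A_0=J_1^*R_0$ and $\mathcal B_0(f,g)=\langle R_0f,g\rangle$. If $f,g$ have parities $(-1)^i,(-1)^j$ under $q\mapsto-q$, then $\mathcal A_kf$ has parity $(-1)^{i+k}$, and $\mathcal B_k(f,g)=0$ when $i+j+k$ is odd.
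\end{lem}

\begin{proof}
Each $g\in\mathcal G$ is a finite sum of products $g_0(y)n(w)$, where $g_0\in\mathcal G_0$ and $n$ is a monomial times $\e^{-w^2/4}$. It is therefore enough to expand $\int_0^\infty\e^{-t}I_t\,\D t$ in $L^2(\D y)$, where
\[
I_t(y)=\int n(w)\,\1_{\mathcal T^\s_t}(\ep q)\,f(q(t))\,\D w
\]
and $q(\cdot)$ is the rescaled trajectory issued from $q=(y,w)$. By Cauchy--Schwarz and preservation of volume, $\|I_t\|\leq\|n\|\|f\|$. We may thus assume $t\leq|\ln\ep|^2$.

\emph{Step 1: a linear boundary value problem.}
Consider $\dot q=Aq+G$ on $[0,t]$, with $\mathbf b=(y(0),w_\perp(0),\xi(t))$ prescribed. Integrate $\xi$ backward, set $\eta(0)=\sqrt2\om y_1(0)-\xi(0)$, and integrate $\eta$ and $z$ forward. This gives a unique solution $q=L\mathbf b+KG$, with $\|L\|\leq C$ and $\|K\|\leq C\langle t\rangle$ for the supremum norm. Using instead $\eta(0)=\xi(0)-\sqrt2w_1(0)$ and integrating $z$ backward, we find
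\begin{equation}\label{apriori}
\sup|q|\leq C\big(|w(0)|+|q(t)|+\langle t\rangle\sup|G|\big).
\end{equation}

\emph{Step 2: truncation.}
Take $\chi\in\mathcal C_c^\infty(\R^d)$ equal to $1$ near $0$, and replace $V_\ep$ by $V_2+\chi(\ep^{1/2}y)(V_\ep-V_2)$. The new equation is $\dot q=Aq+N(q)$, where $N(0)=0$ and $N$ has Lipschitz constant $O(\ep^{1/2})$. For every $l$,
\[
N(q)=\sum_{1\leq k<l}\ep^kN_k(q)+O(\ep^l\langle q\rangle^{C_l}),
\]
and likewise for its differential. Here $N_k$ is a homogeneous polynomial of degree $k+1$, given by the Taylor series of $V$.

For either flow, the set $\{|w|+|q(t)|>\ep^{-1/4}\}$ contributes $O(\ep^\infty)$ to $I_t$, again by Cauchy--Schwarz. Off this set, the truncated trajectories stay in $\{|q|\leq C\ep^{-1/4}\}$ by \eqref{apriori}. So do the true trajectories with $\ep q\in\mathcal T_t^\s$, by Lemma \ref{flow}(ii). This ball lies in $\ep^{-1}\mathbb B_\s$ and the two vector fields agree on it, so the two families of trajectories coincide. Up to $O(\ep^\infty)$, we may therefore use the truncated flow in $I_t$ and drop the indicator function.

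\emph{Step 3: change of variable.}
The map $q\mapsto L\mathbf b+KN(q)$ is a contraction, of ratio $O(\ep^{1/2}|\ln\ep|^2)$. So each $\mathbf b=(y,w_\perp,\hat\xi)$ determines a unique trajectory, which depends smoothly on $\mathbf b$. For fixed $(y,w_\perp)$, the map $w_1\mapsto\hat\xi=\xi(t)$ is thus a diffeomorphism of $\R$. It is increasing at $t=0$, hence for all the times considered. Therefore
\begin{equation}\label{It}
I_t(y)=\int n(w(0))\,f(q(t))\,\partial_{\hat\xi}w_1(0)\,\D\hat\xi\,\D w_\perp+O_{L^2}(\ep^\infty).
\end{equation}

Solving the fixed point equation formally gives a series $\sum\ep^kq_k$ with $q_0=L\mathbf b$. Each $q_k$ is a homogeneous polynomial of degree $k+1$ in $\mathbf b$, with coefficients polynomially bounded in $t$. By contraction, $q$ differs from $\sum_{k<l}\ep^kq_k$ by $O(\ep^l\langle t\rangle^{C_l}\langle\mathbf b\rangle^{C_l})$. The same holds for $\partial_{\hat\xi}q$, which is the fixed point of the differentiated equation.

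By \eqref{apriori}, $|\mathbf b|\leq C(|w_0(0)|+|q_0(t)|)$, where $w_0$ is the velocity of $q_0$. Also $\sup|q-q_0|=o(1)|\mathbf b|$. So the segment from $(w_0(0),q_0(t))$ to $(w(0),q(t))$ stays at distance at least $c|\mathbf b|$ from the origin. Taylor's formula for the Schwartz function $n\otimes f$ then expands the integrand of \eqref{It}, with remainders $O(\ep^l\langle t\rangle^{C_l}\langle\mathbf b\rangle^{-2d})$.

The coefficient of $\ep^k$ is $\exp(-(|w_0(0)|^2+|q_0(t)|^2)/4)$ times a polynomial in $\mathbf b$. This polynomial has degree bounded independently of $t$, coefficients polynomially bounded in $t$, and parity $(-1)^k$ times that of $n\otimes f$. By \eqref{key}, integration in $(\hat\xi,w_\perp)$ yields an element of a fixed finite-dimensional subspace of $\mathcal G_0$, with norm polynomially bounded in $t$. For $k=0$, it is the integral $I_t$ of the linear flow. Integrating against $\e^{-t}$ completes the proof.
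\end{proof}

\subsection{Choice of the profile}
Fix an integer $l>2\alpha$. For real polynomials $\pi_k$ to be chosen, let
\[
\Theta_\s(y)=\Phi(\om y_1)+\sum_{k=1}^l\ep^k\pi_k(y)\e^{-\om^2y_1^2/2},\qquad
f_\ep=(2\pi)^{-d/2}\,\1_{\mathbb B_\s}(\ep q)\;w\cdot\nabla\Theta_\s\;\e^{-V_\ep/2-w^2/4}.
\]
We denote by $F_\s=(f_\ep)^\ep$ the same function in the original variables. By \eqref{posit} and Taylor's formula, $|f_\ep|\leq C\e^{-c|q|^2}$ and $f_\ep\sim\sum\ep^kf_k$ in $L^2$, with $f_k\in\mathcal G$. The first term is
\begin{equation}\label{f0}
f_0=(2\pi)^{-d/2}\e^{-H_2/2}X_0\big[\Phi(\om y_1)\big]=(2\pi)^{-(d+1)/2}\,\om\,w_1\,\e^{-|q|^2/4}.
\end{equation}

\begin{prop}\label{local}
The $\pi_k$ can be chosen so that
\[
\|J^*R_\s^{\rm in}F_\s\|=o(\ep^{\alpha}),\qquad\langle R_\s^{\rm in}F_\s,F_\s\rangle=\sum_{0\le j\leq\alpha}c_j(\s)h^j+o(h^\alpha),
\]
with coefficients $c_j(\s)$ as in Theorem \ref{main}.
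\end{prop}

\begin{proof}
Use \eqref{key} and take $w_1(t)$ as integration variable in place of $w_1$. This gives
\[
J_1^*\e^{tX_0}f_0=0,\qquad\langle\e^{tX_0}f_0,f_0\rangle=\frac{\om^2}{2\pi|\det\mathcal V_\s|^{1/2}\cosh^2\om t}.
\]
Hence $\mathcal A_0f_0=0$ and, after two integrations by parts, $\mathcal B_0(f_0,f_0)=c_0(\s)$.

The same change of variable shows that $D_{\rm lin}=1-J_1^*R_0J_1$ acts on $\mathcal G_0$, preserves parity and does not raise the degree. It is injective on $\mathcal G_0$: by \eqref{DF}, $D_{\rm lin}\varphi=0$ forces $\varphi\,\e^{V_2/2}$ to be constant, and this function tends to $0$ as $y_1\to\infty$. So $D_{\rm lin}$ is a bijection of $\mathcal G_0$.

For $1\le k\le l$, let $\varphi_k=(2\pi)^{-d/4}\pi_k\,\e^{-\sum\om_j^2y_j^2/4}$. Then $f_k-X_0J_1\varphi_k$ depends only on $\pi_1,\dots,\pi_{k-1}$. Since $\|R^{\rm in}_\s\|\le1$, Lemma \ref{expand} applies term by term to $f_\ep$. By \eqref{DF}, the coefficient of $\ep^k$ in $J_1^*R_\s^{\rm in}f_\ep$ is
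\[
\sum_{i\leq k}\mathcal A_{k-i}f_i=-D_{\rm lin}\varphi_k+r_k ,
\]
where $r_k\in\mathcal G_0$ depends only on $\pi_1,\dots,\pi_{k-1}$. We choose $\varphi_k=D_{\rm lin}^{-1}r_k$, which gives $J_1^*R^{\rm in}_\s f_\ep=O(\ep^{l+1})$.

The coefficient of $\ep^j$ in $\e^{-(V_\ep-V_2)/2}$ has parity $(-1)^j$. By induction, $r_k$, $\pi_k$ and $f_k$ have parity $(-1)^{k+1}$. So the expansion $\sum\ep^{i+j+k}\mathcal B_k(f_i,f_j)$ of $\langle R^{\rm in}_\s f_\ep,f_\ep\rangle$ contains only even powers of $\ep$. We let $c_j(\s)$ be its coefficient of $\ep^{2j}$.
\end{proof}

\subsection{Global quasimodes}
Fix $k\geq2$ and a small $\rho>0$. For $\s\in\mathbf j(\m_k)$, take $\chi_\s\in\mathcal C_c^\infty(B(\s,2\rho))$ equal to $1$ near $\overline{B(\s,\rho)}$. In the coordinates at $\s$, let $\theta_\s(x)=\Theta_\s(x/\ep)$ if $E_k=E_\s^+$, and $\theta_\s(x)=1-\Theta_\s(x/\ep)$ if $E_k=E_\s^-$.

Put $\mathcal K=\{V\leq\sigma_k\}\setminus\bigcup_{\s\in\mathbf j(\m_k)}B(\s,\rho)$. By (T1), $\mathcal K\cap\overline{E_k}$ and $\mathcal K\setminus\overline{E_k}$ are disjoint compact sets. Choose $\vartheta\in\mathcal C_c^\infty(\R^d)$ equal to $1$ near the first and to $0$ near the second. We define
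\[
\theta_k=\Big(1-\sum_{\s\in\mathbf j(\m_k)}\chi_\s\Big)\vartheta+\sum_{\s\in\mathbf j(\m_k)}\chi_\s\theta_\s,\qquad\theta_1=1,
\]
and then
\[
\psi_k=(2\pi h)^{-d/4}\theta_k\e^{-V/2h},\qquad\Psi u=\sum_ku_k\psi_k .
\]

\begin{prop}\label{global}
Uniformly in $u$,
\[
\|\Psi u\|^2=\big(1+O(\e^{-c/h})\big)\mathcal N_h(u),\qquad XJ\Psi u=\sum_\s(\delta_\s u)F_\s+O_{L^2}\Big(\e^{-c/h}\sum_\s|\delta_\s u|\Big).
\]
\end{prop}

\begin{proof}
Let $e_\m=(2\pi h)^{-d/4}\1_{B_\m}\e^{-V/2h}$. For small $c$, we have $\theta_k=\sum_{\m\in E_k}\1_{B_\m}$ on $\{V\leq V(\m_k)+2c\}$, while $\theta_k=O(h^{-C})$ everywhere. Hence $\psi_k=\sum_{\m\in E_k}e_\m+O_{L^2}(\e^{-(V(\m_k)+c)/2h})$. Since $\|\sum_\m u(\m)e_\m\|^2=\mathcal N_h(u)$, the first claim follows from \eqref{coerc}.

Next, $XJ\psi_k=(2\pi h)^{-d/2}\,v\cdot\nabla\theta_k\,\e^{-H/2h}$. This vanishes for $k=1$. For $k\geq2$,
\[
\nabla\theta_k=\sum\chi_\s\nabla\theta_\s+\Big(1-\sum\chi_\s\Big)\nabla\vartheta+\sum(\theta_\s-\vartheta)\nabla\chi_\s .
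\]
By \eqref{posit} and Lemma \ref{graph}, the first term contributes $\sum_\s(\delta_\s\1_{E_k})F_\s$, with an error $O(\e^{-(\sigma_k+c)/2h})$. The second term has compact support in $\{V>\sigma_k\}$, so it contributes an error of the same size.

For the third term, consider the compact set $\mathrm{supp}\,\nabla\chi_\s\cap\{V\leq\sigma_k\}$. Its points satisfy $x_1\neq0$, and lie in $\overline{E_\s^+}$ or $\overline{E_\s^-}$ according to the sign of $x_1$. In a neighborhood of this set we thus have $|\theta_\s-\vartheta|\leq h^{-C}\e^{-\om^2x_1^2/2h}$, and \eqref{posit} applies. On the rest of $\mathrm{supp}\,\nabla\chi_\s$ we have $V\geq\sigma_k+c$. So this term also contributes $O(\e^{-(\sigma_k+c)/2h})$. We conclude by summing over $k$ and using \eqref{coerc}.
\end{proof}

\section{Computation of the contribution of the connections}

It remains to study $R_\s^{\rm out}F_\s$. The relevant time scale is $T=\alpha|\ln\ep|$, for which $\e^{-T}=\ep^\alpha$ and $\ep\,\e^{\om T}=1$.

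\begin{lem}\label{shadow}
Fix $q=(\xi,\eta,z)$ with $\xi\neq0$. Let $\gamma$ be the unstable branch with $a\xi>0$, and write $\xi=a\e^{\om\tau_0}$. The trajectory $p(t)=\phi_{t+T-\tau_0}(\ep q)$ satisfies, for each fixed $t$,
\[
p(t)=\gamma(t)+O(\ep^{3/4}),\qquad\big|\ell(0)\big(p(0)-\gamma(0)\big)\big|=\ep|z|+o(\ep).
\]
The symmetric statement holds for $\eta\neq0$, the backward flow and the stable branches.
\end{lem}

\begin{proof}
Let $Y=p-\gamma$ and $t_\ep=\tau_0-T$, so that $Y(t_\ep)=\ep(0,\eta,z)+O(\ep^2)$. By Lemma \ref{flow}(i), there is a fixed $t_1<0$ such that $|p|+|\gamma|\leq C\e^{\om t}$ on $[t_\ep,t_1]$. On this interval, $\dot Y=AY+O(\e^{\om t}|Y|)$. The function $n=\e^{-3\om t/4}|Y_\xi|+|(Y_\eta,Y_z)|\geq|Y|$ therefore satisfies
\[
\dot n\leq\big(\om/4+C\e^{\om t/4}\big)n,\qquad n(t_\ep)=O(\ep).
\]
Hence $|Y|\leq C\ep\,\e^{\om T/4}=C\ep^{3/4}$ on $[t_\ep,t_1]$. Gronwall's lemma extends this bound up to any fixed time.

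The matrix $\ell$ solves the adjoint linearized equation and is bounded on $(-\infty,0]$, so $\frac\D{\D t}(\ell Y)=O(|Y|^2)$. With \eqref{lev}, we get
\[
\ell(0)Y(0)=\ell(t_\ep)Y(t_\ep)+O(T\ep^{3/2})=\ep\,\e^{-t_\ep\Omega}z+o(\ep).
\]
The last assertion follows by time reversal.
\end{proof}

\begin{prop}\label{resid}
One has $\|J^*R^{\rm out}_\s F_\s\|=o(\ep^\alpha)$.
\end{prop}

\begin{proof}
Let $G_t=(1-\1_{\mathcal T_t^\s})U_tF_\s$. If $p\notin\mathcal T^\s_t$, Lemma \ref{flow}(i) gives $1\leq C\e^{2t}|\phi_tp|^{2\alpha}$. Since $\||p|^{2\alpha}F_\s\|\leq C\e^{-2T}$, we obtain $\|G_{T+\tau}\|\leq C\min(1,\e^{2\tau})$. Now
\[
J^*R^{\rm out}_\s F_\s=\ep^\alpha\int_{-T}^\infty\e^{-\tau}J^*G_{T+\tau}\,\D\tau .
\]
By dominated convergence, it suffices to show that $J^*G_{T+\tau}\to0$ for fixed $\tau$.

The function $\mu_h$ concentrates on $\{|v|\leq\ep^{1/2}\}$, so
\[
\|J^*G_{T+\tau}\|^2\leq\int f_0(q)^2\,\1_{\{|v(\phi_{-T-\tau}(\ep q))|\leq\ep^{1/2}\}}\,\D q+o(1).
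\]
For $\eta\neq0$, Lemma \ref{shadow} shows that $\phi_{-T-\tau}(\ep q)$ converges to the point of a stable branch with time parameter $-\alpha\ln|\eta|$ plus a constant. The zeros of $v$ along a non-constant orbit are isolated, since $\dot v\neq0$ there. Except for countably many $\eta$, the limit point thus has non-zero velocity. Hence the integral tends to $0$.
\end{proof}

To describe $U_{-T}F_\s$, we introduce coordinates around an unstable branch $\gamma$. By \eqref{lev}, the hyperplane $\Sigma=\gamma(0)+\ker\ell_\xi(0)$ is transverse to the flow at $\gamma(0)$, and
\[
\En=H-V(\s),\qquad\zeta=\ell(0)(p-\gamma(0))
\]
are local coordinates on it. Extend them as constants along the flow, and let $\tau$ be the time elapsed since $\Sigma$. As $\gamma$ is injective, $(\tau,\En,\zeta)$ are coordinates in a tube around any compact arc of $\gamma$. At $\gamma(0)$, their differentials are $\ell_\xi/(a\om)$, $-a\ell_\eta$ and $\ell$. The density of $\D x\,\D v$ in these coordinates does not depend on $\tau$, so along $\gamma$ it equals
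\[
j_0=\om|\det\mathcal V_\s|^{-1/2}.
\]
To a function $f(q)$ we attach its \emph{profile} along $\gamma$,
\[
f_\gamma(\tau,\En,z)=f(\xi,\eta,z)\quad\text{where}\quad\xi=a\e^{\om\tau},\quad-\xi\eta+\tfrac12|z|^2=\En .
\]
Since $\D\xi\,\D\eta=\om\,\D\tau\,\D\En$, we have $j_0\|f_\gamma\|^2=\|\1_{a\xi>0}f\|^2$.

\begin{lem}\label{tube}
Let $f\in\mathcal C_c(\{a\xi>0\})$ be real and depend on $z$ only through $|z|$. Then
\[
U_{-T}f^\ep=\ep^{-d}f_\gamma(\tau,\En/h,\zeta/\ep)+o_{L^2}(1),
\]
where the main term is extended by $0$ outside the tube.
\end{lem}

\begin{proof}
Call $G$ the main term. Then $\|G\|^2\to j_0\|f_\gamma\|^2=\|f\|^2=\|U_{-T}f^\ep\|^2$. By Lemma \ref{shadow} and conservation of energy, the point $\phi_T(\ep q)=\phi_{\tau_0}(p(0))$ has coordinates
\[
\tau=\tau_0+O(\ep^{3/4}),\qquad\En=hH_2(q)+O(\ep^3),\qquad\zeta=\ell(0)\big(p(0)-\gamma(0)\big)+O(\ep^{3/2}).
\]
In particular $|\zeta|/\ep\to|z|$, so $\ep^dG(\phi_T(\ep q))\to f(q)$. By dominated convergence,
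\[
\langle U_{-T}f^\ep,G\rangle=\int f(q)\,\ep^dG(\phi_T(\ep q))\,\D q\longrightarrow\|f\|^2 .
\]
Expanding $\|U_{-T}f^\ep-G\|^2$ gives the result.
\end{proof}

By time reversal, the same lemma describes $U_{T'}(f')^\ep$ near a stable branch of $\s'$, where $T'=\alpha'|\ln\ep|$. The coordinates are then denoted $(\tau',\En,\zeta')$, and the profile $f'_\gamma$ is defined with $\eta'=a'\e^{-\om'\tau'}$.

\begin{prop}\label{corr}
For all $\s,\s'\in\mathtt V^{(1)}$,
\[
\langle R^{\rm out}_{\s'}F_{\s'},F_\s\rangle=-\ep^{\alpha+\alpha'}\Big(\sum_{\gamma:\s\to\s'}b_\gamma+o(1)\Big).
\]
\end{prop}

\begin{proof}
The left-hand side equals $\ep^{\alpha+\alpha'}\int_{-T-T'}^\infty\e^{-s}\mathcal C_\ep(s)\,\D s$, where
\[
\mathcal C_\ep(s)=\int_{p\notin\mathcal T^{\s'}_t}F_{\s'}(\phi_tp)F_\s(p)\,\D p,\qquad t=T+T'+s .
\]

\emph{Step 1: domination.}
A trajectory contributing to $\mathcal C_\ep(s)$ starts in $\mathbb B_\s$, ends in $\mathbb B_{\s'}$, and lies outside both balls at some time $t_1\in[0,t]$. Lemma \ref{flow}(i) gives $1\leq C\e^{t_1}|p|^\alpha$ and $1\leq C\e^{t-t_1}|\phi_tp|^{\alpha'}$, the second norm being centered at $\s'$. Insert the square of their product in the integral. By Cauchy--Schwarz, $|\mathcal C_\ep(s)|\leq C\min(1,\e^{2s})$. It is thus enough to find the limit of $\mathcal C_\ep(s)$ for fixed $s$.

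\emph{Step 2: the limit.}
We have $\|\1_{\mathcal T_t^{\s'}}F_\s\|\to0$. Indeed, this function is zero if $\s\neq\s'$. If $\s=\s'$, Lemma \ref{shadow} shows that the trajectory of $\ep q$ leaves $\mathbb B_\s$ by the time $T+O(1)$ whenever $\xi\neq0$. Hence
\[
\mathcal C_\ep(s)=\big\langle U_sU_{T'}(f_0')^\ep,U_{-T}f_0^\ep\big\rangle+o(1).
\]
We claim that for all real $f,f'\in L^2$ that are radial in $z$ and $z'$ respectively,
\begin{equation}\label{limit}
\big\langle U_sU_{T'}(f')^\ep,U_{-T}f^\ep\big\rangle\longrightarrow j_0\sum_{\gamma:\s\to\s'}\int f_\gamma(\tau,\En,z)\,f'_\gamma(\tau+s,\En,M_\gamma z)\,\D\tau\,\D\En\,\D z .
\end{equation}
Both sides are bilinear forms, bounded uniformly in $\ep$. So we may take $f,f'$ continuous, with compact supports on one side of $\{\xi=0\}$ and of $\{\eta'=0\}$ respectively.

By Lemma \ref{tube}, the two factors then concentrate on compact arcs of an unstable branch of $\s$ and of a stable branch of $\s'$. If these orbits are distinct, the arcs are disjoint and the limit is $0$. Otherwise they form a connection $\gamma$, and the two systems of coordinates are related by
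\[
\tau'=\tau+O(|\En|+|\zeta|),\qquad\zeta'=M_\gamma\zeta+O(|\En|+|\zeta|^2).
\]
On the supports, $\En=O(\ep^2)$ and $\zeta=O(\ep)$. Rescaling $\En$ and $\zeta$ proves \eqref{limit}.

\emph{Step 3: integration in $s$.}
Write $\e^{-s}=\e^\tau\e^{-(\tau+s)}$. The connection $\gamma$ contributes
\begin{equation}\label{contrib}
j_0\int\Big(\int\e^\tau f_{0,\gamma}(\tau,\En,z)\,\D\tau\Big)\Big(\int\e^{-\tau}f'_{0,\gamma}(\tau,\En,M_\gamma z)\,\D\tau\Big)\D\En\,\D z .
\end{equation}
This integral converges absolutely. Indeed $\e^\tau=|\xi/a|^\alpha$, so $(1+\e^{2\tau})f_{0,\gamma}\in L^2$. By Cauchy--Schwarz, $\int\e^\tau|f_{0,\gamma}|\,\D\tau$ belongs to $L^2(\D\En\,\D z)$, and the second factor is handled in the same way.

Let $I=\En-|z|^2/2$. Since $\sqrt2\,\om y_1=\xi+\eta$, formula \eqref{f0} reads
\[
f_{0,\gamma}=(2\pi)^{-d/2}\e^{-\En/2}\,\partial_\tau\Big[\Phi\Big(\frac{\xi-I/\xi}{\sqrt2}\Big)\Big],\qquad\xi=a\e^{\om\tau}.
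\]
The first inner integral in \eqref{contrib} is therefore $(2\pi)^{-d/2}\e^{-\En/2}\,\mathrm{sgn}(a)|a|^{-\alpha}\beta_\alpha(I)$. After the change $\tau\mapsto-\tau$, the second is $-(2\pi)^{-d/2}\e^{-\En/2}\,\mathrm{sgn}(a')|a'|^{-\alpha'}\beta_{\alpha'}(\En-|M_\gamma z|^2/2)$. So \eqref{contrib} equals $-b_\gamma$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
For $\s\neq\s'$, the functions $R^{\rm in}_{\s'}F_{\s'}$ and $F_\s$ live in disjoint balls and are orthogonal. Combining \eqref{DF} with Propositions \ref{local}, \ref{global}, \ref{resid} and \ref{corr}, we get, uniformly in $u$,
\begin{equation}\label{final}
\langle D\Psi u,\Psi u\rangle=\mathcal E_h(u)+o(1)\mathcal R_h(u),\qquad\|D\Psi u\|^2=o(1)\mathcal R_h(u).
\end{equation}
Let $\Pi_0$ be the spectral projector of $D$ on its first $n_0$ eigenvalues. By Lemma \ref{gap} and the spectral theorem,
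\[
\|(1-\Pi_0)\Psi u\|^2+\langle D(1-\Pi_0)\Psi u,\Psi u\rangle\leq C\|D\Psi u\|^2 .
\]
Moreover $\mathcal R_h\leq C\e^{-c/h}\mathcal N_h$, because $V(\m_\s^\pm)<V(\s)$. With \eqref{final} and Proposition \ref{global}, this yields
\[
\|\Pi_0\Psi u\|^2=\big(1+O(\e^{-c/h})\big)\mathcal N_h(u),\qquad\langle D\Pi_0\Psi u,\Pi_0\Psi u\rangle=\mathcal E_h(u)+o(1)\mathcal R_h(u).
\]
The operator $D$ is real, and $\Pi_0\Psi$ is thus an isomorphism onto the real functions in the range of $\Pi_0$.

The min-max principle and Proposition \ref{reduc} now give \eqref{sandwich}. The factors $1+O(\e^{-c/h})$ are absorbed in $\nu\mathcal R_h$, since $|\mathcal E_h|\leq h^{-C}\mathcal R_h$. Finally $\mathcal E_h(u)=(1+o(1))\sum_\s c_0(\s)(\delta_\s u)^2$ with $c_0(\s)>0$. Hence $\mathcal R_h\leq Ch^{\alpha_*}\mathcal E_h$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
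Under Hypothesis \ref{gen}, Lemma \ref{graph} gives $\delta_\s u=\pm\e^{-\sigma_k/2h}u_k$ for $\s\in\mathbf j(\m_k)$. Also, $u(\m_j)-u_j$ involves only coefficients $u_k$ with $V(\m_k)<V(\m_j)$. Hence $\mathcal N_h(u)=(1+O(\e^{-c/h}))\sum_kZ_{\m_k}u_k^2$.

The connection terms of $\mathcal E_h$ are $O(\mathcal R_h)$. So \eqref{sandwich} places the $\lambda_k/h$ between the ordered eigenvalues of two diagonal problems. These eigenvalues are $0$ and
\[
\frac{\e^{-\sigma_k/h}}{Z_{\m_k}}\sum_{\s\in\mathbf j(\m_k)}\Big(\sum_{j\leq\alpha_\s}c_j(\s)h^j\pm Ch^{\alpha_\s}\Big),\qquad k\geq2 .
\]
Distinct values of $S$ give exponentially separated groups. Within the group of $\m$, all relative errors are $O(h^{\alpha(\m)})$, and this bound survives ordering. Expanding $Z_\m$ defines the $\varrho_j(\m)$ and proves the first formula.

For the second formula, keep the homoclinic terms at $\s$. Bound each term joining $\s$ to some $\s'\neq\s$ by $\nu h^{\alpha_\s}(\delta_\s u)^2+C_\nu h^{\alpha_{\s'}}(\delta_{\s'}u)^2$. The group of $\m$ has a single element, and its relative error is now $O(\nu h^{\alpha_\s})$ for every $\nu>0$. The last assertion follows from the positivity of $b_\gamma$ for homoclinic $\gamma$.
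\end{proof}

\begin{proof}[Proof of Corollary \ref{dim1}]
The non-zero eigenvalue of $(\delta_\s u)^2$ relative to $\mathcal N_h$ is $\e^{-V(\s)/h}(Z_{\m_1}^{-1}+Z_{\m_2}^{-1})$. There are exactly two connections, $(x_\pm,\dot x_\pm)$. They are homoclinic, and $|a|=|a'|=a_\pm$ because $x_\pm$ is even in time. By \eqref{bgamma} and Lemma \ref{const}, $b_\gamma=C_\alpha a_\pm^{-2\alpha}/2\pi$. Theorem \ref{main} gives the result.
\end{proof}

\appendix

\section{Spectral gap of the reduced operator}\label{appgap}

\begin{proof}[Proof of Lemma \ref{gap}]
We compare $D$ with the Witten Laplacian, in the manner of the hypocoercive estimates of \cite{DMS,Ro}. The operator
\[
\mathcal W=-h\Delta+\frac{|\nabla V|^2}{4h}-\frac{\Delta V}2
\]
is non-negative and essentially self-adjoint on $\mathcal C_c^\infty(\R^d)$. Under Hypothesis \ref{V}, it has $n_0$ exponentially small eigenvalues and the rest of its spectrum lies in $[c,+\infty)$ (see \cite{HKN} and \cite[Section 2]{Ro}). By the min-max principle, it suffices to prove
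\[
c\,\mathcal W(1+\mathcal W)^{-1}\leq D\leq\mathcal W .
\]
For test functions, $\langle\mathcal W\varphi,\psi\rangle=\langle XJ\varphi,XJ\psi\rangle$. The upper bound then follows from \eqref{DF}.

Let $\varphi=\theta\e^{-V/2h}\in\mathcal C_c^\infty$ be real, and put $\mathcal L\theta=h\Delta\theta-\nabla V\cdot\nabla\theta$. Then $\mathcal W\varphi=-(\mathcal L\theta)\e^{-V/2h}$ and
\[
X^2J\varphi=\big(\nabla^2\theta(v,v)-\nabla V\cdot\nabla\theta\big)\e^{-V/2h}\mu_h .
\]
Integration in $v$ and Bochner's formula give, respectively,
\begin{align*}
\|X^2J\varphi\|^2&=\int\big((\mathcal L\theta)^2+2h^2|\nabla^2\theta|^2\big)\e^{-V/h}\,\D x,\\
\|\mathcal W\varphi\|^2&=\int\big(h^2|\nabla^2\theta|^2+h\nabla^2V(\nabla\theta,\nabla\theta)\big)\e^{-V/h}\,\D x .
\end{align*}
Put $\psi=(1+\mathcal W)\varphi$ and $n=\langle\mathcal W\varphi,\psi\rangle=\langle\mathcal W\varphi,\varphi\rangle+\|\mathcal W\varphi\|^2$. Since $\nabla^2V$ is bounded, $\|(1+X)XJ\varphi\|^2\leq Cn$. Therefore
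\[
n=\langle XJ\varphi,XJ\psi\rangle=\langle(1+X)XJ\varphi,RXJ\psi\rangle\leq(Cn)^{1/2}\langle D\psi,\psi\rangle^{1/2}.
\]
As $n=\langle\mathcal W(1+\mathcal W)^{-1}\psi,\psi\rangle$ and such $\psi$ are dense among real functions, the lower bound follows.
\end{proof}

\section{Two explicit integrals}

\begin{lem}\label{const}
One has $\int_\R\e^{-I}\beta_\alpha(I)^2\,\D I=C_\alpha$.
\end{lem}

\begin{proof}
By \eqref{beta},
\[
\e^{-I/2}\beta_\alpha(I)=\frac1{2\sqrt\pi}\int_0^\infty\xi^\alpha\Big(1+\frac I{\xi^2}\Big)\e^{-(\xi^2+I^2/\xi^2)/4}\,\D\xi .
\]
Square this identity and compute the gaussian integral in $I$ first. With $\rho^2=\xi_1^2+\xi_2^2$, the result is
\[
\frac1{2\sqrt\pi}\int_{\R_+^2}\frac{(\xi_1\xi_2)^{\alpha+1}}\rho\Big(1+\frac2{\rho^2}\Big)\e^{-\rho^2/4}\,\D\xi_1\D\xi_2 .
\]
In polar coordinates, the radial integral is $4^{\alpha+1}(\alpha+1)\Gamma(\alpha+\frac12)$ and the angular integral is $\Gamma(1+\frac\alpha2)^2/(2\Gamma(\alpha+2))$.
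\end{proof}

Finally, we check that $\varrho_0(\m)$ agrees with the coefficient $\varrho(\m)$ of \cite{No}. In that paper, a saddle point $\s$ contributes $\pi^{-1}(\det\mathcal V_\m/|\det\mathcal V_\s|)^{1/2}$ times
\[
\int_{z_1\leq z_2}k(z_1)k(z_2)\ln\frac{2(1+z_1)(1+z_2)}{1+3z_1+3z_2+z_1z_2}\,\D z_1\D z_2 .
\]
Here $k$ is the probability density on $(2\sqrt2-3,1)$ whose distribution function is proportional to $\big(\frac{z+3-2\sqrt2}{z+3+2\sqrt2}\big)^{\alpha/2}$. The substitution $\tanh\om t=\frac{1-z}{\sqrt2(1+z)}$ turns $k$ into the exponential law of parameter $1$, and the logarithm into
\[
\ln\cosh\om t_1+\ln\cosh\om t_2-\ln\cosh\om(t_1-t_2).
\]
If $t_1,t_2$ are independent with this law, then $|t_1-t_2|$ has the same law. By symmetry, the integral equals $\kappa(\om)/2$, in agreement with Corollary \ref{generic}.

\end{document}
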